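\documentclass[a4paper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Prop}{Proposition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Teo}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newenvironment{Dim}[1][Proof]
{\par\medskip\upshape\noindent\textbf{#1}. }
{\hfill$\Box$\bigskip}

\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Complex separation variables on closed pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When Killing tensors have non-real eigenvalues, the Hamilton--Jacobi equation
separates in complex variables, each of which locally carries a row of
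arbitrary holomorphic functions in the St\"ackel matrix. We show that on a
closed manifold with a Killing--St\"ackel algebra this freedom disappears, in
every dimension and signature and with no restriction on the type of the
singular points. Every complex separated equation can be written as
$p^2=N(\zeta)/\varphi(\zeta)^2$, with polynomials $N$ and $\varphi$ of degree
at most four, and at least one conjugate pair of variables is ignorable.
Non-ignorable complex variables occur on closed manifolds of signature
$(n_+,n_-)$ if and only if $\min(n_+,n_-)\geq2$. Examples show that the degree
four is attained and that the algebra cannot be replaced by a single
characteristic Killing tensor.
\end{abstract}

\section{Introduction}

Orthogonal separation of the geodesic Hamilton--Jacobi equation is governed by
Killing two-tensors with simple eigenvalues and normal eigenvectors
\cite{E,KM,Ben}. Degiovanni and Rastelli \cite{DR} showed that the eigenvalues
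need not be real. The separation variables are then real or pairwise conjugate,
and a real complete integral is still obtained from a St\"ackel matrix. Their
result is local, and they leave aside the monodromy of the Killing tensors.
Here we develop the corresponding global theory.

Let $Q$ be a connected smooth $n$-dimensional manifold with a pseudo-Riemannian
metric $g$. We identify symmetric two-tensors with endomorphisms and with
quadratic functions on $T^\ast Q$. The metric corresponds to the identity and
to $H=g^{-1}(p,p)$.

\begin{Def}\label{KS}
A \emph{Killing--St\"ackel algebra} on $Q$ is a real $n$-dimensional space
$V_\R$ of smooth Killing two-tensors, containing $g$ and commuting as
endomorphisms, such that:
\begin{enumerate}
\item the open set $U$ where some element of $V_\R$ has $n$ distinct
eigenvalues is dense;
\item near each point of $U$ there are independent functions $z^1,\dots,z^n$,
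real or pairwise conjugate, whose differentials are common eigenforms.
\end{enumerate}
The points of $U$ are called \emph{regular}, the others \emph{singular}. We put
$V=V_\R\otimes\C$.
\end{Def}

For an analytic metric, $U$ is dense as soon as it is not empty. Near a regular
point, the \emph{St\"ackel row} of $z^j$ is the $V$-valued function $S_j(z^j)$
such that the Killing tensor $S_j(z^j(x))$ equals $\partial_j\otimes\partial_j$
at $x$, where $\partial_j=\partial/\partial z^j$. The complete integral is
$W=\sum_jW_j(z^j)$, with
$$
\left(\frac{\D W_j}{\D z^j}\right)^2=c\big(S_j(z^j)\big),\qquad c\in V_\R^\ast .
$$
If $z^j$ is not real, $S_j$ is holomorphic, and the local theory imposes only
open conditions on it. We call $z^j$ \emph{ignorable} if the line spanned by
$S_j$ is constant, and \emph{essential} otherwise. Our main result is the
following.

\begin{Teo}\label{main}
Let $Q$ be closed, with a Killing--St\"ackel algebra, and let $z=z^i$ be a
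non-real separation variable near a regular point $x$.
\begin{enumerate}
\item There are a non-constant holomorphic function $\zeta(z)$, a polynomial
$\varphi\neq0$ and a $V$-valued polynomial $N$, both of degree at most four,
such that
\begin{equation}\label{quartic}
S_i(z)\,\D z^2=\frac{N(\zeta)}{\varphi(\zeta)^2}\,\D\zeta^2 .
\end{equation}
Hence $W_i=\int\sqrt{c(N(\zeta))}\,\D\zeta/\varphi(\zeta)$ is an elliptic or
elementary integral.
\item If $z^j$ is real or conjugate to $z$, then $g^{-1}(\D z^j,\D z^j)$ does
not depend on $z$.
\item At least one conjugate pair of variables at $x$ is ignorable. It gives two
commuting Killing vectors near $x$ that preserve the algebra.
\end{enumerate}
\end{Teo}

\begin{Teo}\label{signature}
A closed manifold of signature $(n_+,n_-)$ with a Killing--St\"ackel algebra and
an essential non-real variable exists if and only if $\min(n_+,n_-)\geq2$. On a
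closed Lorentzian manifold with such an algebra, the Hamilton--Jacobi equation
separates in real, possibly non-orthogonal, coordinates near every regular
point.
\end{Teo}

Work subsequent to \cite{DR} has been mostly local. It includes the
classification of real and complex orthogonal separation in constant curvature
\cite{BKM1}, the solution of the Eisenhart--St\"ackel problem with Jordan blocks
\cite{BKM2}, and the classification of analytic singular points in dimension
two \cite{A}. In the Riemannian case, where all variables are real, a global
theory is due to Kiyohara \cite{Ki}.

Two global results are close to ours. Matveev \cite{M} described closed
Lorentzian surfaces with a quadratic integral; non-real eigenvalues occur only
in the flat case. Bolsinov and Matveev \cite{BM} proved that the tensor relating
two geodesically equivalent metrics on a closed manifold has constant non-real
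eigenvalues, and this was extended to all Nijenhuis operators in \cite{BKM3}.
These results need no density assumption, but they concern only the St\"ackel
systems generated by a Nijenhuis operator. From \cite{BM} we take the idea of
using a complex structure at collisions of non-real eigenvalues. The maximum
principle used there does not apply to a general algebra, whose eigenvalues
depend on both the other variables and their conjugates. Indeed,
Theorem~\ref{signature} shows that the expected rigidity holds in Lorentzian
signature and fails in all other indefinite signatures.

Section~\ref{rows} collects the local formulas. Section~\ref{singular} gives a
holomorphic model of a singular point. In Section~\ref{curve} we use it to
extend a St\"ackel row to a compact Riemann surface, and in Section~\ref{poles}
we bound the genus and the degree. Section~\ref{examples} contains the examples.

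\section{St\"ackel rows from a Killing--St\"ackel algebra}\label{rows}

At every point of $Q$ the elements of $V$ have $n$ joint eigenvalues
$\lambda\in V^\ast$, counted with multiplicity. As an unordered set they are
continuous on $Q$, hence bounded if $Q$ is closed. We use the standard fact that
a Killing two-tensor whose $2$-jet vanishes at one point is zero \cite{W}.

Near a regular point we have $H=\sum g^jp_j^2$ and
$T=\sum\lambda_j(T)g^jp_j^2$ for $T\in V$. The index of $\overline{z^j}$ is
denoted by $\bj$, so $\bj=j$ for a real variable. There is no summation over
repeated indices. The Killing equation is equivalent to the Eisenhart
conditions \cite{DR}
\begin{equation}\label{Eis}
\partial_i\lambda_j=\beta_{ij}(\lambda_i-\lambda_j),\qquad
\beta_{ij}=\frac{\partial_ig^j}{g^j}.
\end{equation}
Note that $\overline{\beta_{ij}}=\beta_{\bi\bj}$.

\begin{Lem}\label{frame}
At a regular point the $\lambda_j$ form a basis of $V^\ast$. The dual basis
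$(e_j)$ satisfies $g=\sum e_j$ and
\begin{equation}\label{de}
\partial_ie_j=\beta_{ij}e_j\quad(i\neq j),\qquad
\partial_ie_i=-\sum_{j\neq i}\beta_{ij}e_j .
\end{equation}
If $i,j,k$ are distinct and $\beta_{ij}=0$ on an open set, then
$\beta_{ik}\beta_{kj}=0$ there.
\end{Lem}
\begin{Dim}
If all $\lambda_j(T)$ vanish at a point, then by (\ref{Eis}) they vanish nearby,
and so $T=0$. Thus the $\lambda_j$ form a basis. Differentiating
$\lambda_k(e_j)=\delta_{kj}$ gives (\ref{de}). The coefficient of $\lambda_i$ in
$\partial_k\partial_i\lambda_j=\partial_i\partial_k\lambda_j$ gives
$$
\partial_k\beta_{ij}=\beta_{ki}\beta_{ij}+\beta_{ik}\beta_{kj}-\beta_{ij}\beta_{kj},
$$
and the last statement follows.
\end{Dim}

The St\"ackel row is $S_j=e_j/g^j$, which depends only on $z^j$ by (\ref{de}).
The expression $S_j\,(\D z^j)^2$ is invariant under reparametrization of $z^j$.
By (\ref{de}), $z^i$ is ignorable if and only if $\beta_{ij}=0$ for all
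$j\neq i$. If such a variable is non-real, we can reparametrize it so that $S_i$
is constant. Then no $g^j$ and no $\lambda_j$ depends on $z^i$ or $z^\bi$.
Therefore the real and imaginary parts of $\partial_i$ are commuting Killing
vectors preserving $V$, and (\ref{quartic}) holds with $\varphi=1$ and $N$
constant.

\section{Complex variables near a singular point}\label{singular}

Fix any point $x_0\in Q$ and a non-real joint eigenvalue $\mu$ at $x_0$, of
multiplicity $k$. Near $x_0$ exactly $k$ joint eigenvalues are close to $\mu$.
We call them the \emph{cluster}, and at a regular point we denote by $I$ the set
of their indices.

The sum $E$ of their generalized eigenspaces is a smooth bundle, being the image
of a Riesz projector of one element of $V$. We have an orthogonal $V$-invariant
splitting $TQ\otimes\C=E\oplus\bar E\oplus E'$, with $E'$ real. On $U$ every sum
of these bundles is spanned by some of the $\partial_j$. By density, every such
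sum is involutive everywhere.

Hence a neighbourhood of $x_0$ is a product $B\times B'$, with factors tangent
to $E\oplus\bar E$ and $E'$. Since $E\oplus E'$ is involutive, $E$ does not
depend on the point $y\in B'$. By the Newlander--Nirenberg theorem we may take
$B$ to be a ball in $\C^k$, with coordinates $u=(u^a)$ and centre $u_0$, such
that $E$ is spanned by the $\partial/\partial u^a$. On $U$, the $z^i$ with
$i\in I$ are local holomorphic coordinates on $B$.

Write $(\eta^\alpha)=(\bar u,y)$. In the variables $(u,\eta)$ every $T\in V$ is
block diagonal, with blocks $T_{ab}$ and $T_{\alpha\beta}$. Let $J_1(x)T$ be the
list of the $T_{ab}$ and of their $u$-derivatives of order at most two at $x$.
Let $J_2(x)T$ be the list of the $T_{\alpha\beta}$ and of their
$\eta$-derivatives of order at most two.

\begin{Lem}\label{split}
The kernels of $J_1(x)$ and $J_2(x)$ are complementary subspaces of $V$ that
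depend smoothly on $x\in B\times B'$. At a regular point they are spanned by the
$e_j$ with $j\notin I$ and by the $e_i$ with $i\in I$, respectively.
\end{Lem}
\begin{Dim}
Suppose $J_1(x)T=0$ and $J_2(x)T=0$. Then $T(x)=0$, so at $x$ the Killing
equation says that the symmetrized partial derivative of $T$ vanishes. Since the
mixed block of $T$ is zero, this gives
$\partial_\alpha T_{ab}=\partial_aT_{\alpha\beta}=0$ at $x$. So the $1$-jet
vanishes. Differentiating the Killing equation once, we find in the same way
that all first derivatives of $\partial_\alpha T_{ab}$ and
$\partial_aT_{\alpha\beta}$ vanish at $x$. So the $2$-jet vanishes and $T=0$.
Thus the two kernels meet trivially.

At a regular point, the equations (\ref{Eis}) with both indices outside $I$ form
a closed linear system. Hence, if $\lambda_j(T)=0$ at $x$ for all $j\notin I$,
then $J_2(x)T=0$. The same holds for $I$ and $J_1$. Therefore
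$\operatorname{rank}J_1\leq k$ and $\operatorname{rank}J_2\leq n-k$ on $U$, and
by density everywhere. Since the kernels meet trivially, both are equalities.
The ranks are constant, so the kernels are smooth.
\end{Dim}

On $U$ the space $\ker J_2$ is spanned by the $S_i(z^i)$, $i\in I$. Its
derivatives in $\bar u$ and $y$ therefore vanish on $U$, and so everywhere. Thus
it is a holomorphic vector bundle over $B$, with fibres $V_u\subset V$.

For $T\in V_u$ let $A(T)$ be the value of the contravariant tensor $T$ at the
point $(u,y)$. On $U$ we have $A(S_i)=\partial_i\otimes\partial_i$. By density
again, $A$ is independent of $y$ and is a holomorphic bundle map
$$
A\colon V_u\longrightarrow \mathrm{Sym}^2\,T_u^{1,0}B .
$$

The component of $g$ in $\ker J_2$ is smooth, and equals $\sum_{i\in I}e_i$ on
$U$. At $x_0$, therefore, $\mu$ takes the value $1$ on it and $A$ maps it to the
$E$-block of $g^{-1}$. After shrinking $B$, we extend this element to a
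holomorphic section $\sigma_0$ with $\mu(\sigma_0)=1$ and with
$\gamma=A(\sigma_0)$ non-degenerate. The operators $A(T)\gamma^{-1}$, $T\in V_u$,
commute, because they do so on a dense set. Moreover,
\begin{equation}\label{single}
\text{for $T\in V_{u_0}$, the only eigenvalue of $A(T)\gamma^{-1}$ is $\mu(T)$,}
\end{equation}
since this operator is the restriction of $T(x_0)$ to $E$.

Let $B^0$ be the set of $u$ where $A$ is injective and some $A(T)\gamma^{-1}$
has simple spectrum. It contains the projection of $U\cap(B\times B')$. Its
complement is a proper analytic subset, so $B^0$ meets every ball in a connected
set. For $u\in B^0$, the space $V_u$ is the sum of $k$ \emph{distinguished
lines}, which $A$ maps to the squares of the common eigenvectors. They depend
holomorphically on $u$, up to permutation, and at regular points they are
spanned by the $S_i$.

\begin{Lem}\label{vanish}
Suppose that a fixed $R\in V$ satisfies $R\in V_u$ and $A(R)=0$ for all $u$ in a
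non-empty complex hypersurface of an open subset of $B$. Then $R=0$.
\end{Lem}
\begin{Dim}
Near a smooth point we may assume that the hypersurface is $u^1=0$. Put
$t=\sum R_{ab}\xi^a\xi^b$, which vanishes for $u^1=0$. Since $R$ is block
diagonal, the Killing equation expresses $\sum_a\xi^a\,\partial t/\partial u^a$
linearly in terms of the $R_{ab}$. On $u^1=0$ the derivatives with $a\geq2$
vanish, so $\partial t/\partial u^1=0$ there. Differentiating the equation with
respect to $u^1$ gives likewise $\partial^2t/(\partial u^1)^2=0$. Hence
$J_1R=0$ at these points. Also $J_2R=0$, because $R\in V_u$. Lemma~\ref{split}
gives $R=0$.
\end{Dim}

\section{The Riemann surface of a complex variable}\label{curve}

In this section and the next $Q$ is closed. Let $z=z^1$ be an essential non-real
variable at a regular point $x_\ast$, and let $z^2=\bar z$. We pass to the
finite covering $\tilde U$ of $U$ on which the eigenvalues are numbered. Let
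$L\subset\tilde U$ be the leaf through $x_\ast$ of the foliation given locally
by $z^3,\dots,z^n=\text{const}$. It is a connected Riemann surface with local
coordinate $z$.

For $j\geq3$ put $r_j=e_j(x_\ast)$. By (\ref{de}), along $L$ we have
$r_j=\nu_je_j$, where $\nu_j=\lambda_j(r_j)$ is bounded and nowhere zero. Choose
$K\in V_\R$ with $\Im\lambda_2(K)>0$ at $x_\ast$. Then $K,g,r_3,\dots,r_n$ is a
basis of $V$. Since $g\equiv e_1+e_2$ modulo the $r_j$, the $K$-coordinate
$\kappa$ of $S_1$ never vanishes on $L$. So we can write
\begin{equation}\label{s}
S_1=\kappa\,s,\qquad s=K-fg+\sum_{j\geq3}a_jr_j ,
\end{equation}
where $f$ and the $a_j$ are holomorphic on $L$.

From $\lambda_2(s)=0$ we get $f=\lambda_2(K)$, so $f$ is bounded. Since
$s,\bar s,r_3,\dots,r_n$ is a basis, $f$ takes values in the upper half-plane
$\mathbb H$. Applying $\lambda_1$ to $s$, and $\lambda_j$ to $s-\bar s$, we
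obtain
\begin{equation}\label{nu}
e_1=\frac{s}{\bar f-f},\qquad \nu_j\,(a_j-\overline{a_\bj})=f-\bar f .
\end{equation}
As $\nu_j$ is bounded, there is a constant $C>0$ such that
\begin{equation}\label{bound}
|a_j-\overline{a_\bj}|\geq C\,\Im f\qquad\text{on }L .
\end{equation}

Because $z$ is essential, one of the functions $f,a_j$ is non-constant; call it
$\alpha$. The function $h=\kappa\,(\D z/\D\alpha)^2$ is meromorphic on $L$. The
row $S_1\,\D z^2$ is recorded by the non-constant holomorphic map
$$
\psi=(f,a_3,\dots,a_n,h)\colon L\longrightarrow\mathbb H\times(\PP)^{n-1}.
$$

\begin{Lem}\label{closed}
Let $x_l\in L$ be such that $f(x_l)$ converges in $\mathbb H$ and every
$a_j(x_l)$ converges in $\C$. Then, for a subsequence, there are points $x'_l$
converging in $L$ such that $\psi$ has the same germ at $x_l$ and at $x'_l$, as
a function of $z$.
\end{Lem}
\begin{Dim}
By (\ref{nu}) and (\ref{bound}), the elements $e_1$, $e_2=\bar e_1$ and
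$e_j=r_j/\nu_j$ converge. For a subsequence, the $x_l$ converge in $Q$ and the
$\lambda_j(x_l)$ converge too. The relations $\lambda_i(e_j)=\delta_{ij}$ pass
to the limit, so the limit point is regular.

Thus a subsequence converges in $\tilde U$ and lies in one product chart of
separation variables. In this chart $\psi$ is determined by $S_1(z)$, so it is
the same function of $z$ on all plaques of $L$. Take $x'_l$ on one fixed plaque
of $L$, with $z(x'_l)=z(x_l)$.
\end{Dim}

\begin{Lem}\label{germ}
Every point $P\in\mathbb H\times(\PP)^{n-1}$ has a neighbourhood in which
$\psi(L)$ is contained in an analytic curve.
\end{Lem}
\begin{Dim}
Fix $\delta$ with $0<\delta<\Im f(P)$. The pairs $(x_0,\mu)$, where $\mu$ is a
joint eigenvalue at $x_0$ with $|\Im\mu(K)|\geq\delta$, form a compact set.
Hence finitely many of the models of Section~\ref{singular} have the following
property. Every $x\in L$ with $\Im f(x)\geq\delta$ lies, for one of them, over a
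fixed compact part of $B\times B'$, with $\lambda_1(x)$ in the cluster. It is
enough to treat one model.

Let $\sigma$ span a distinguished line over an open subset of $B^0$. Define
$\kappa$, $f$, $a_j$ from $\sigma$ as in (\ref{s}), and put
\begin{equation}\label{h}
h=\frac{\kappa}{A(\sigma)(\D\alpha,\D\alpha)} .
\end{equation}
The functions $f,a_j,h$ do not change when $\sigma$ is rescaled, and for
$\sigma=S_1$ they are the components of $\psi$.

Choose a holomorphic section $\tau$ of $V_u$ such that $A(\tau)\gamma^{-1}$ has
simple spectrum somewhere. The hypersurface
$$
Y=\{(u,t)\in B\times\C:\ \det(A(\tau)\gamma^{-1}-t)=0\}
$$
is proper over $B$, and its generic sheets correspond to the distinguished
lines. By Cramer's rule these lines are meromorphic on $Y$. We discard the
components of $Y$ on which $\kappa$ or the denominator in (\ref{h}) vanishes
identically; the sheets coming from $L$ are not among them. On the remaining
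components $(f,a_j,h)$ is a meromorphic map to $(\PP)^n$.

Resolve the singularities of the closure of its graph \cite{BiM}, shrinking $B$
if necessary. We obtain a complex manifold $G$, proper over $B$, and a
holomorphic map $\Psi\colon G\to(\PP)^n$. This map is non-constant on each
component. Its rank is at most one, because on a dense set it is locally a
function of a single $z^i$. The points of $\psi(L)$ under consideration lie in
$\Psi(G_0)$ for a compact set $G_0\subset G$.

Let $b\in G_0$ with $\Psi(b)=P$. In a small coordinate ball around $b$, choose a
complex line through $b$ on which $\Psi$ is non-constant. Its image is a germ of
curve $\Gamma_b$. Near a generic point of the line $\Psi$ has constant rank one,
so it maps a whole neighbourhood of that point into $\Gamma_b$. By the identity
theorem, applied to the equations of $\Gamma_b$, it maps the ball into
$\Gamma_b$. Finitely many such balls cover $G_0\cap\Psi^{-1}(P)$, and the image
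of the rest of $G_0$ stays away from $P$.
\end{Dim}

\begin{Prop}\label{compact}
The function $f$ and the eigenvalues $\lambda_1,\lambda_2$ are constant on $L$.
There are a compact connected Riemann surface $\Sigma$, a holomorphic map
$\pi\colon L\to\Sigma$, a non-constant meromorphic function $e$ on $\Sigma$ with
values in $V$, and a meromorphic quadratic differential $q$ on $\Sigma$, such
that
$$
e_1=e\circ\pi,\qquad S_1\,\D z^2=\pi^\ast(e\,q).
$$
The image of $\pi$ is the complement of the poles of $e$, and $q$ has no zeros
in it.
\end{Prop}
\begin{Dim}
Let $X$ be the closure of $\psi(L)$ in $\mathbb H\times(\PP)^{n-1}$, and let
$P\in X$. Near $P$, the curve of Lemma~\ref{germ} with $P$ removed is a disjoint
union of punctured discs. We may assume that on each of them every $a_j$ is
either finite or identically infinite. The set $\psi(L)$ is open in each disc,
because $\psi$ is non-constant. It is also closed in each disc, by
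Lemma~\ref{closed}. So $X$ is a union of branches near $P$, and $X$ is an
analytic curve.

Let $\Sigma$ be the normalization of $X$, and let $\pi$ be the lift of $\psi$.
The set $\pi(L)$ is connected and dense, so $\Sigma$ is connected. The map
$f\colon\Sigma\to\mathbb H$ is proper. If it were non-constant it would be
surjective, whereas it is bounded. Hence $f$ is constant and $\Sigma$ is
compact. The form $\lambda_2$ takes the constant values $f,1,0$ on $K,g,r_j$, so
$\lambda_2$ and $\lambda_1$ are constant.

Put $e=s/(\bar f-f)$ and $q=(\bar f-f)\,h\,\D\alpha^2$. By Lemma~\ref{closed},
every point of $\Sigma$ where $e$ is finite belongs to $\pi(L)$. Finally,
$\pi^\ast q=\D z^2/g^1$ has no zeros, so $q$ has none on $\pi(L)$.
\end{Dim}

Since $f$ is constant, (\ref{de}) and (\ref{nu}) give, along $L$,
\begin{equation}\label{beta}
\beta_{12}=0,\qquad
\beta_{1j}=\frac{\D a_j/\D z}{a_j-\overline{a_\bj}}\quad(j\geq3).
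\end{equation}

\begin{Lem}\label{pairs}
If $z^j$ is real, then $a_j$ is constant. If $z^j$ is non-real, $j\geq3$, then
$a_j$ and $a_\bj$ are both constant or both non-constant. On all of $U$, for
every non-real $z^i$,
\begin{equation}\label{rel}
\beta_{i\bi}=0,\qquad \beta_{ij}=0\ \ (z^j\text{ real}),\qquad
\beta_{ij}\,\beta_{\bj i}=0\ \ (j\neq i,\bi).
\end{equation}
\end{Lem}
\begin{Dim}
A non-constant meromorphic function on $\Sigma$ omits only finitely many values
on $\pi(L)$. By (\ref{bound}), $a_j$ omits a strip if $z^j$ is real, and it
omits a disc if $a_\bj$ is constant. This proves the first two statements.

The first two relations in (\ref{rel}) are trivial if $z^i$ is ignorable.
Otherwise they follow from (\ref{beta}), applied to the leaf through the given
point. Since $\beta_{i\bi}=0$ identically, Lemma~\ref{frame} gives
$\beta_{ij}\beta_{j\bi}=0$. The conjugate of $\beta_{j\bi}$ is $\beta_{\bj i}$.
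\end{Dim}

\section{Separation of variables on closed manifolds}\label{poles}

It remains to control $q$ at the poles of $e$. These correspond to singular
points of $Q$.

\begin{Prop}\label{order}
If $e$ has a pole of order $m$ at $P\in\Sigma$, then $q$ has a pole of order at
least $m$ at $P$.
\end{Prop}
\begin{Dim}
Let $\mu$ be the constant value of $\lambda_1$ on $L$. Choose $x_l\in L$ with
$\pi(x_l)\to P$, such that $\D a_j\neq0$ at $x_l$ for every non-constant $a_j$.
We may assume that $x_l\to x_0$ in $Q$. Then $\mu$ is a joint eigenvalue at
$x_0$, and we use the model of Section~\ref{singular} at $(x_0,\mu)$. Let $u_l$
be the projection of $x_l$ to $B$. We have $k\geq2$, since otherwise $e_1(x_l)$
would be the component of $g$ in $V_{u_l}$, which converges.

\smallskip\noindent\emph{Step 1: the line of $S_1$ is single-valued on $B^0$.}
If $a_j$ and $a_\bj$ are constant, then $\nu_j$ is constant by (\ref{nu}). So is
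$\lambda_j(K)=f-a_j\nu_j$, and hence $\lambda_j$ is a constant different from
$\mu$ on $L$. Such a $\lambda_j$ is not in the cluster at $x_l$ for large $l$,
and neither is $\lambda_2=\bar\mu$.

Let $j\in I$, $j\neq1$. By Lemma~\ref{pairs}, $a_j$ and $a_\bj$ are then both
non-constant. By (\ref{beta}), $\beta_{1j}$ and $\beta_{1\bj}$ are non-zero near
$x_l$. By (\ref{rel}), $\beta_{\bj1}=\beta_{j1}=0$ near $x_l$. Also
$\beta_{21}=0$. Therefore (\ref{Eis}) shows that $\lambda_1$ does not depend on
$u,\bar u$ near $x_l$, so it equals $\mu$ on the slice of $x_l$.

Thus, near $u_l$, the form $\mu$ annihilates $k-1$ of the distinguished lines.
By analytic continuation this holds on all of $B^0$. It never annihilates the
remaining line, since $\mu(\sigma_0)=1$. Let $\varepsilon(u)$ be the element of
that line with $\mu(\varepsilon)=1$. It is holomorphic and single-valued on
$B^0$. Near $u_l$ it equals $e\circ\pi$, regarded as a function of $z^1(u)$.

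\smallskip\noindent\emph{Step 2: $\varepsilon(u)\to\infty$ as $u\to u_0$ in $B^0$.}
The difference $\sigma_0-\varepsilon$ lies in the sum of the other distinguished
lines. Hence $A(\varepsilon)\gamma^{-1}$ is a projector of rank one. A finite
limit $T\in V_{u_0}$ would give an operator with both eigenvalues $1$ and $0$,
since $k\geq2$. This contradicts (\ref{single}).

\smallskip\noindent\emph{Step 3: a coordinate on $\Sigma$ extends to the singular point.}
The $K$-coordinate of $\varepsilon$ is a non-zero constant near $u_l$, hence on
$B^0$. So (\ref{s}) and (\ref{h}), with $\sigma=\varepsilon$, define a
holomorphic map $B^0\to(\PP)^n$. It takes values in $X$ near $u_l$, hence
everywhere.

The part of $X$ where $e$ is finite and large is contained in a disjoint union
of small punctured discs, one for each pole in $\Sigma$. By Step 2 and by
connectedness, for a small ball $B_1$ around $u_0$ the set $B_1\cap B^0$ is
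mapped into the disc of $P$. Let $\rho$ be a coordinate on this disc, centred at
$P$. It becomes a bounded holomorphic function on $B_1\cap B^0$, with
$\varepsilon=e(\rho)$. By Riemann's theorem it extends to $B_1$. It is
non-constant, and $\rho(u_0)=\lim\rho(u_l)=0$.

\smallskip\noindent\emph{Step 4: comparison of the orders.}
Write $q=q(\rho)\D\rho^2$. Near $u_l$ we can use $\rho$ in place of $z^1$. Then
$S_1=q(\rho)\varepsilon$, and so
$A(\varepsilon)=\partial_\rho\otimes\partial_\rho/q(\rho)$. Since $\D\rho$
annihilates the other eigenvectors,
$\gamma\,\D\rho=A(\varepsilon)\D\rho=\partial_\rho/q(\rho)$. Therefore
\begin{equation}\label{key}
A\big(\rho^me(\rho)\big)=\rho^mq(\rho)\;(\gamma\,\D\rho)\otimes(\gamma\,\D\rho)
\end{equation}
near $u_l$, and by analytic continuation on $B_1\cap B^0$.

Now $\rho^me(\rho)$ is a holomorphic section of $V_u$ over $B_1$. On the
hypersurface $\rho=0$ it has a constant value $R\neq0$. The vector field
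$\gamma\,\D\rho$ is holomorphic on $B_1$. If $\rho^mq(\rho)$ vanished at
$\rho=0$, then (\ref{key}) would give $A(R)=0$ on that hypersurface. This
contradicts Lemma~\ref{vanish}.
\end{Dim}

\begin{Dim}[Proof of Theorem~\ref{main}]
The first statement was noted in Section~\ref{rows} for ignorable variables. Let
$z$ be essential. By Propositions \ref{compact} and \ref{order}, $1/q$ and $e/q$
are holomorphic sections of $(T\Sigma)^2$ and $(T\Sigma)^2\otimes V$. The
non-constant function $e$ has a pole, and there $1/q$ vanishes. So $(T\Sigma)^2$
has positive degree, and $\Sigma=\PP$. In an affine coordinate $\zeta$, finite
at $\pi(x)$, we have $1/q=\varphi(\zeta)\partial_\zeta^2$ and
$e/q=N(\zeta)\partial_\zeta^2$, with polynomials of degree at most four. This
gives (\ref{quartic}).

The second statement is contained in (\ref{rel}).

For the third, take a product chart around $x$. It contains an open set on which
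each $\beta_{ij}$ is either identically zero or nowhere zero. For non-real $z^i$
and $j\neq i$, write $i\to j$ if $\beta_{ij}\neq0$ on this set. By
Lemma~\ref{pairs} and (\ref{beta}), $i\to j$ implies that $z^j$ is non-real,
that $j\neq\bi$, and that $i\to\bj$. Then (\ref{rel}) excludes $j\to i$. By the
last statement of Lemma~\ref{frame} the relation is transitive.

So the relation is a strict partial order on the non-real indices, and there is
a non-real index $i$ with $\beta_{ij}=0$ for all $j\neq i$. The line spanned by
the holomorphic function $S_i$ is then constant on an open set, hence in the
whole chart. Thus $z^i$ and $z^\bi$ are ignorable.
\end{Dim}

\begin{Dim}[Proof of Theorem~\ref{signature}]
Each conjugate pair spans a real plane of signature $(1,1)$, and these planes
are mutually orthogonal. By Theorem~\ref{main}, an essential pair is accompanied
by an ignorable one, so $\min(n_+,n_-)\geq2$.

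In Lorentzian signature there is at most one pair, and it is ignorable. When its
row $S$ is made constant, its contribution to $W$ is $2\Re(z\sqrt{c(S)})$. This
is linear in $\Re z$ and $\Im z$, so $W$ is separated in real coordinates.

Existence in signature $(2,2)$ is shown in Section~\ref{first}. Products with
flat tori give all other signatures with $\min(n_+,n_-)\geq2$.
\end{Dim}

The result extends to natural Hamiltonians by Eisenhart's lift \cite{E2}.

\begin{Cor}
Let $Q$ be closed and let $\Phi$ be a real potential. Suppose that for every
$T\in V_\R$ there is a smooth function $\Phi_T$ on $Q$ with
$\{H+\Phi,T+\Phi_T\}=0$. Then $\Phi$ does not depend on any non-real separation
variable.
\end{Cor}
\begin{Dim}
We may assume that $\Phi>0$, that $\Phi_T$ is linear in $T$, and that
$\Phi_g=\Phi$. On $Q\times S^1$ consider the metric with Hamiltonian
$H+\Phi p_\theta^2$. The tensors $T+\Phi_Tp_\theta^2$ and $p_\theta^2$ span a
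Killing--St\"ackel algebra, with regular set $U\times S^1$. Apply the second
statement of Theorem~\ref{main} to the real variable $\theta$.
\end{Dim}

\section{Examples}\label{examples}

\subsection{Torus bundles over the sphere}

Let $\varphi(\zeta)\partial_\zeta^2$ be a non-zero holomorphic section of
$(T\PP)^2$; it has four zeros, counted with multiplicity. Let
$a_1,b_1,\dots,a_d,b_d$ be rational functions such that:
\begin{itemize}
\item no two of them have a common pole, and their pole divisors add up to the
zero divisor of $\varphi\,\partial_\zeta^2$;
\item each $a_j+\overline{b_j}$ is non-zero wherever it is finite.
\end{itemize}
Let $w_1,\dots,w_d$ be further complex variables, with momenta $p_j$, and put
\begin{equation}\label{model}
F=\varphi(\zeta)p_\zeta^2-\sum_{j=1}^d\big(a_j(\zeta)p_j^2+b_j(\zeta)\bar p_j^2\big),
\qquad H=F+\bar F .
\end{equation}

\begin{Prop}\label{bundle}
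The Hamiltonian (\ref{model}) defines a real-analytic metric of signature
$(d+1,d+1)$ on a principal $T^{2d}$-bundle over $S^2$. The real and imaginary
parts of $F$ and of the $p_j^2$ span a Killing--St\"ackel algebra, for which
$\zeta$ is essential.
\end{Prop}
\begin{Dim}
Away from the zeros of $\varphi$, the form $H$ is diagonal and non-degenerate.
The functions $F,\bar F,p_j^2,\bar p_j^2$ are diagonal, pointwise independent
and in involution. The row of $\zeta$ is
$\big(F+\sum(a_jp_j^2+b_j\bar p_j^2)\big)/\varphi$, so $\zeta$ is essential.

Let $\rho$ be a local coordinate centred at a zero of order $m$, and let
$\varphi$ now denote the coefficient of $\partial_\rho^2$. Suppose that this
zero is a pole of $a_1$. There is a meromorphic function $\chi'$, with a pole of
order $m$, such that $(\chi')^2=a_1/\varphi$. Let $\chi$ be a primitive, and put
$v_1=w_1+\chi(\rho)$ and $v_j=w_j$ for $j>1$. In the new variables $p_\rho$ is
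replaced by $p_\rho+\chi'p_1$, and the singular term cancels:
$$
F=\varphi p_\rho^2+2\varphi\chi'\,p_\rho p_1-b_1\bar p_1^2
-\sum_{j>1}\big(a_jp_j^2+b_j\bar p_j^2\big).
$$
Since $\varphi\chi'$ is holomorphic and non-zero at $\rho=0$, the form $H$
extends and is non-degenerate there. At $\rho=0$ the tensor $p_1^2$ is non-zero
and nilpotent, so these points are singular. At a pole of $b_1$ we use
$\bar v_1=\bar w_1+\chi(\rho)$ instead. The other indices are treated in the
same way.

A loop around each zero changes $v-w$ by a constant vector of $\C^d$. Choose a
lattice $\Lambda\subset\C^d$ containing the sum of these vectors. Over the
punctured sphere there is then a flat principal $\C^d/\Lambda$-bundle whose flat
fibre coordinate $w$ has the opposite monodromies. Near each puncture $v$ is
single-valued, and we use it to extend the bundle.
\end{Dim}

The change of variables above is a complex analogue of the passage to
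Eddington--Finkelstein coordinates. Real versions of it appear on surfaces in
\cite{M,A}.

In dimension four, the form (\ref{model}) is forced. Suppose that $z^1$ is
essential on a closed four-manifold. By Theorem~\ref{main} the other pair is
ignorable, so $S_3=p_w^2$ and $S_4=\bar p_w^2$ are constant. Write
$g=e_1+e_2+c\,S_3+\bar c\,S_4$ at $x_\ast$, and put $F=e_1(x_\ast)+c\,S_3$. Then
$H=F+\bar F$ and $e=F+aS_3+bS_4$. Thus, where $\D\zeta\neq0$, the metric is
given by (\ref{model}) with $d=1$, and $\varphi$, $\varphi a$, $\varphi b$ are
polynomials of degree at most four.

\subsection{First example: a neutral metric on $S^2\times T^2$}\label{first}

Take $d=1$, $\varphi=\zeta^2$, $a=\zeta^2$ and $b=\zeta^{-2}$. Then
$a+\bar b=(|\zeta|^4+1)/\bar\zeta^2$ does not vanish. The single substitution
$v=w+\zeta+1/\bar\zeta$ removes both poles and gives
$$
F=(\zeta p_\zeta)^2+2\,(\zeta^2p_\zeta)\,p_v-2\,p_\zeta\,\bar p_v-2\,p_v\bar p_v .
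$$
The functions $p_\zeta$, $\zeta p_\zeta$ and $\zeta^2p_\zeta$ come from
holomorphic vector fields on $\PP$. So $H=F+\bar F$ is a metric of signature
$(2,2)$ on $\PP\times\C/\Lambda$, for any lattice $\Lambda$. With
$\zeta=\exp t$, the essential separated equation is that of a complex pendulum:
$$
\left(\frac{\D W_1}{\D t}\right)^2=c_0+c_1\exp(2t)+c_2\exp(-2t).
$$

\subsection{Second example: the general quartic}

Let $\varphi=\prod_{i=1}^4(\zeta-\zeta_i)$ have distinct roots. Take $d=2$ and
$$
a_1=\frac1{b_1}=\frac{\zeta-\zeta_2}{\zeta-\zeta_1},\qquad
a_2=\frac1{b_2}=\frac{\zeta-\zeta_4}{\zeta-\zeta_3}.
$$
Proposition~\ref{bundle} gives a closed six-manifold. The components of $N$ are
$\varphi$, $\varphi a_j$ and $\varphi b_j$, and they span all polynomials of
degree at most four. So the degree in Theorem~\ref{main} cannot be lowered.

In the variable $t=\int\D\zeta/\sqrt\varphi$, taken from a root of $\varphi$,
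the function $N/\varphi$ is even and elliptic, with at most double poles at the
half-periods $\omega_i$. The separated equation becomes
$$
\left(\frac{\D W_1}{\D t}\right)^2=c_0+\sum_{i=1}^4c_i\,\wp(t+\omega_i),
$$
which involves the Darboux--Treibich--Verdier potential \cite{V}.
Theorem~\ref{main} thus says that every complex separated equation on a closed
manifold has this form or is one of its degenerations.

\subsection{Third example: monodromy}

Locally, a characteristic Killing tensor and a Killing--St\"ackel algebra are
equivalent data. Globally they are not, and Theorem~\ref{main} fails for a
single tensor.

Let $k$ run over $\{\pm1,\pm3\}$ and choose distinct numbers $c_k\in(0,1)$. On
$\C^5$, with variables $z$ and $w_k$, put
$$
F=p_z^2+\sum_k\exp(kz)\,\big(p_k^2-c_k\bar p_k^2\big),\qquad
H=F+\bar F,\qquad K=\ii(F-\bar F).
$$
The form $H$ is non-degenerate, and $K$ is a real Killing tensor. The
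eigenvalues of $F$ are $1$, $0$ and eight numbers $1/(1-\xi)$, where $|\xi|$
takes the distinct values $c_k$ and $1/c_k$. Hence $K=\ii(2F-H)$ has simple
eigenvalues and normal eigenvectors everywhere.

Let $\ell=(3+\sqrt5)/2$. The function $F$ is invariant under the translations of
the $w_k$, under $z\mapsto z+2\pi\ii$, and under
$$
(z,w_k)\longmapsto(z+2\ln\ell,\ \ell^kw_k).
$$
The numbers $\ell^{\pm1}$ are the eigenvalues of a matrix in
$SL(2,\mathbb Z)$, so the last map preserves a lattice in each plane
$(w_k,w_{-k})\in\C^2$. Therefore $H$ and $K$ descend to a closed ten-manifold.

The local algebra of $K$ contains the tensors $p_k^2$, which the monodromy
multiplies by powers of $\ell$. So $K$ belongs to no global algebra. The row of
$z$ traces the projective curve $[1:\zeta:\zeta^{-1}:\zeta^3:\zeta^{-3}]$, with
$\zeta=\exp z$. This curve has degree six, whereas a row of the form
(\ref{quartic}) traces a curve of degree at most four.

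\section{Final remarks}

Compactness reduces the holomorphic functions in a complex St\"ackel row to
finitely many constants. The proof uses no normal form at singular points: it
relies only on the splitting of Lemma~\ref{split} and on the density of the
regular set.

Three questions are not settled here. The first is whether density can be
dropped for smooth metrics, as it can on surfaces \cite{M}. The second is which
pairs $(\varphi,N)$ occur when $\varphi$ has multiple roots. The third is
whether the Lorentzian statement of Theorem~\ref{signature} holds for a single
Killing tensor that is characteristic on a dense set.

\end{document}
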